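# Strict complementarity and the exact order of the deep quench approximation for fractional Cahn–Hilliard systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *"Deep quench approximation and optimal control of general Cahn–Hilliard systems with fractional operators and double obstacle potentials"*, Colli, Gilardi and Sprekels approximated the double obstacle potential by logarithmic potentials at temperature $\alpha$. For a special class of viscous systems they bounded the error by $C\alpha^{1/2}$. We determine the true order of this error.

For all admissible operators and controls, with or without viscosity, the error is at most $C\alpha|\ln\alpha|$, and smooth controls can attain this order. Our main results concern nonviscous systems in a three-dimensional box, for a range of genuinely fractional powers of the Neumann Laplacian, with controls having finitely many Fourier modes. For these systems we prove, without any nondegeneracy assumption on the solution, that strict complementarity holds almost everywhere, with a power bound for the measure of the nearly degenerate set. We deduce that the error is exactly of order $\alpha$ for every nonconstant regular initial datum. The main tool is a new sublevel set estimate for hypersingular potentials of nonnegative densities.

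## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain, let $T>0$, and put $Q:=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H:=L^2(\Omega)$. We study the system

$$\partial_ty+A^{2r}\mu=0,\tag{1.1}$$

$$\tau\partial_ty+B^{2\sigma}y+\xi+f_2'(y)=\mu+u,\qquad \xi\in\partial f_1(y),\tag{1.2}$$

$$y(0)=y_0,\tag{1.3}$$

where $y$ is the order parameter, $\mu$ the chemical potential, and $u$ a control. The *double obstacle* system corresponds to the indicator function $f_1=I_{[-1,1]}$. Its *deep quench approximation* corresponds to $f_1=\alpha h$, where $0<\alpha\le1/2$ and

$$h(y)=(1+y)\ln(1+y)+(1-y)\ln(1-y)\quad\text{on }[-1,1],\qquad h=+\infty\quad\text{elsewhere}.$$

We denote the respective solutions by $(y,\mu,\xi)$ and $(y^\alpha,\mu^\alpha,\xi^\alpha)$. With $V_A^r:=D(A^r)$ and $V_B^\sigma:=D(B^\sigma)$, our standing assumptions are those of [7].

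**(A1)** $A$ and $B$ are unbounded, monotone, selfadjoint operators in $H$ with compact resolvents. Either $\ker A=\{0\}$, or $\ker A$ consists of the constants and is contained in $V_B^\sigma$.

**(A2)** $r,\sigma>0$ and $\tau\ge0$. The function $f_2\in C^1(\mathbb R)$ has a derivative with Lipschitz constant $L$.

**(A3)** $u\in H^1(0,T;H)$, $y_0\in V_B^\sigma$ and $|y_0|\le1$. If $\ker A\ne\{0\}$, the mean value of $y_0$ lies in $(-1,1)$.

We measure the error $e:=y^\alpha-y$ by

$$\mathcal N_\alpha:=\|e\|_{L^\infty(0,T;(V_A^r)^*)}+\|e\|_{L^2(0,T;V_B^\sigma)}+\tau^{1/2}\|e\|_{L^\infty(0,T;H)}.$$

Colli, Gilardi and Sprekels [8, Cor. 3.6] proved $\mathcal N_\alpha\le C\alpha^{1/2}$ for $\tau>0$, $B=-\Delta$, $\sigma=1/2$, $V_A^{2r}\subset L^\infty(\Omega)$, and regular data separated from $\pm1$. We first show by a short argument that (A1)–(A3) alone imply

$$\mathcal N_\alpha\le C\alpha|\ln\alpha|,$$

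and that this bound is sharp. The logarithm comes from the *biactive set* $\{|y|=1,\ \xi=0\}$, which is also a basic source of nonsmoothness in the control of obstacle problems. *Strict complementarity* means that this set is null. It is usually imposed as a hypothesis on the unknown solution. We prove it under the following conditions on the data.

**(A4)** $\Omega$ is a rectangular box, $A=B=-\Delta$ with zero Neumann condition, and $\tau=0$.

**(A5)** $\sigma\le1/2$, $\ 2r+4\sigma>3/2$, and $2r\le l<2r+2\sigma<l+1$ for some integer $l$.

**(A6)** $y_0\in V_B^{2\sigma}$ and $B^{2\sigma}y_0+f_2'(y_0)\in V_A^r$. For some fixed $N$ and $\kappa$, the control takes values in the span of the first $N$ eigenfunctions of $A$, and $\|u\|_{H^1(0,T;H)}\le\kappa$.

The choice $u=0$ is allowed. Condition (A5) includes the following families:

- $\sigma=1/2$ and every $r>0$ with $2r\notin\mathbb N$;
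- $r=1/2$ and $1/8<\sigma<1/2$;
- $1/4<r=\sigma<1/2$.

Under (A1)–(A6), our main results (Theorems 5.3 and 6.1) are

$$\big|\{(x,t)\in Q:\ 1-|y|+|\xi|\le\varepsilon\}\big|\le C\varepsilon^\gamma\quad\text{for some }\gamma>0,\tag{1.4}$$

and, if $y_0$ is not constant and $\alpha$ is small,

$$c\,\alpha\le\mathcal N_\alpha\le C\,\alpha.\tag{1.5}$$

The idea behind (1.4) is the following. On the biactive part of $\{y=-1\}$, the functions $1+y$, $\xi$ and $\partial_ty$ vanish together. At such points the system says that a hypersingular potential of $1+y$ and $-\xi$ equals a smooth function. Under (A5), the two densities enter with the same sign. A potential with this sign property overshoots near each concentration of mass, and so it cannot stay close to the smooth function on a large set.

The argument needs nonlocality. We do not prove (1.4) or (1.5) for the classical case $r=\sigma=1/2$, for viscous systems, or for general domains. We neither use nor prove strict separation of $y^\alpha$ from $\pm1$.

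Let us comment on earlier work. The classical double obstacle system and its deep quench approximation go back to [4, 10]. For fractional Cahn–Hilliard equations, see [1, 2, 7]. A rate of order $1/2$ for the Yosida approximation of a nonlocal equation is proved in [15].

For the stationary fractional obstacle problem, Barrios, Figalli and Ros-Oton [3] derive nondegeneracy from the sign of a nonlocal term, under a concavity assumption on the obstacle. Our use of signs is related to theirs. Unique continuation from sets of positive measure is known for fractional Schrödinger equations [11, 13], but we have no such equation at a fixed time. Without an equation or a sign condition it fails, by the example of Bourgain and Wolff [5]. The last part of Lemma 5.2 is a variant of the antilocality of fractional powers and of the entanglement principle in [12]. We know of no earlier result of the form (1.4) or (1.5) for these systems.

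Section 2 contains auxiliary material, and Section 3 the general error estimate. Section 4 proves the sublevel set estimate and is independent of the evolution problem. We establish (1.4) in Section 5. In Section 6 we prove (1.5) and apply it to optimal control.

The positive constants $c,C$ may change from line to line and do not depend on $\alpha$, $\varepsilon$ or $t$. We write $B_\rho(x)$ for balls, $\langle F\rangle_E$ for the mean of $F$ over $E$, and $jK$ for the concentric dilate of a cube $K$.

## 2. Fractional powers and auxiliary results

For $z\perp\ker A$, put $\|z\|_*:=\|A^{-r}z\|$, with inner product $(\cdot,\cdot)_*$. By compactness, for every $\eta>0$,

$$\|z\|^2\le\eta\|B^\sigma z\|^2+C_\eta\|z\|_*^2.\tag{2.1}$$

We use the following result from [7, Thms. 2.6 and 2.8]. It is stated there for smooth $\Omega$, but its proof uses only the abstract properties (A1).

**Proposition 2.1.** *Assume (A1)–(A3), and let $f_1=I_{[-1,1]}$ or $f_1=\alpha h$. Then (1.1)–(1.3) has a solution with*

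$$y\in H^1(0,T;(V_A^r)^*)\cap L^\infty(0,T;V_B^\sigma),\qquad \tau\partial_ty\in L^2(Q),\qquad\mu\in L^2(0,T;V_A^r),$$

*and $y$ is unique. Here $\xi\in L^2(0,T;(V_B^\sigma)^*)$ is defined by the equation in (1.2), and the inclusion means*

$$\langle\xi,z-y\rangle\le\int_\Omega\big(f_1(z)-f_1(y)\big)\quad\text{for all }z\in V_B^\sigma,\text{ a.e. in }(0,T).\tag{2.2}$$

*If $f_1=I_{[-1,1]}$, $\tau=0$ and (A6) holds, then*

$$\|\partial_ty\|_{L^\infty(0,T;(V_A^r)^*)\cap L^2(0,T;V_B^\sigma)}+\|\mu\|_{L^\infty(0,T;V_A^r)}\le C,\tag{2.3}$$

*where $C$ depends on $u$ only through $N$ and $\kappa$.*

The compatibility condition required in [7] for (2.3) follows from (A6), since the Yosida approximations of $\partial I_{[-1,1]}$ vanish on $[-1,1]$.

Under (A4), we extend all functions to periodic functions on $\mathbb R^3$ by even reflection. Then $A^b$ becomes $(-\Delta)^b$, and $H^\beta$ will denote the periodic Sobolev spaces. For $b>0$, $\omega\in C_c^\infty(\mathbb R^3)$ and $x\notin\operatorname{supp}\omega$,

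$$(-\Delta)^b\omega(x)=c_b\int\frac{\omega(z)\,dz}{|x-z|^{3+2b}},\qquad c_b=-\frac{\Gamma(2b+2)\sin\pi b}{2\pi^2}.\tag{2.4}$$

Consider the cubes $K$ of a grid of side $\delta<1$ that meet $\Omega$, and fix $j\ge1$. Let $P_K$ be the $L^2(jK)$-projection of $F\in H^\beta$ onto the polynomials of degree less than $\beta$. The Bramble–Hilbert lemma [9] gives

$$\sum_K\|F-P_K\|_{L^2(jK)}^2\le C\delta^{2\beta}\|F\|_{H^\beta}^2.\tag{2.5}$$

The first lemma says that a Sobolev function is flat at most points where it is very small.

**Lemma 2.2.** *Let $0<b<\beta$ and $\theta:=(\beta-b)/(\beta+3)$. Let $0<\delta<1$ and $\|F\|_{H^\beta}\le\delta^{-\theta}$. For all $x\in\Omega$ outside a set of measure at most $C\delta^\theta$,*

$$|F(x)|\le\delta^\beta\quad\Longrightarrow\quad\langle F^2\rangle_{B_{12\delta}(x)}^{1/2}\le C\delta^{b+\theta}.$$

*Proof.* Use (2.5) with $j=25$. Discard the cubes with $\langle|F-P_K|^2\rangle_{25K}>\delta^{2\beta-4\theta}$ and the points $x\in K$ with $|F-P_K|(x)>\delta^{\beta-2\theta}$. This removes measure at most $C\delta^{2\theta}$.

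Let $E_K$ be the set of remaining points of $K$ at which $|F|\le\delta^\beta$. Discard $E_K$ if $|E_K|<\delta^\theta|K|$. Otherwise, the Remez inequality [6] yields

$$\sup_{25K}|P_K|\le C\big(|K|/|E_K|\big)^\beta\sup_{E_K}|P_K|\le C\delta^{\beta-(\beta+2)\theta}=C\delta^{b+\theta}.$$

The assertion follows because $B_{12\delta}(x)\subset25K$ for $x\in K$. ∎

At flat points, a fractional power is close to a hypersingular integral.

**Lemma 2.3.** *Let $b,\theta>0$, $p:=3+2b$, $0<\delta<1$ and $S\subset\Omega$. Let $F$ be periodic, with $\|F\|\le C$ and*

$$\langle|F|\rangle_{B_{2\delta}(x)}\le C\delta^{2b+\theta}\quad\text{for all }x\in S.$$

*Fix $0<\vartheta\le\theta/(2p)$ and an integer $J\ge(p+\theta)/\vartheta$. Let $\omega\in C_c^\infty(B_{1/2}(0))$ have integral one and vanishing moments of orders $1,\dots,J-1$. Put*

$$\delta':=\delta^{1+\vartheta},\qquad \omega':=\delta'^{-3}\omega(\cdot/\delta'),\qquad G:=\{z\in\mathbb R^3:\operatorname{dist}(z,S)\ge\delta\}.$$

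*Then $\int_{\mathbb R^3\setminus G}|F|\le C\delta^{2b+\theta}$, and*

$$\Big|(-\Delta)^b(\omega'*F)(x)-c_b\int_G\frac{F(z)\,dz}{|x-z|^p}\Big|\le C\delta^{\theta/2}\quad\text{for all }x\in S.$$

*Proof.* Let $\psi:=(-\Delta)^b\omega'$. By (2.4) and Taylor's formula,

$$|\psi(z)|\le C(\delta'+|z|)^{-p},\qquad\big|\psi(z)-c_b|z|^{-p}\big|\le C\delta'^J|z|^{-p-J}\quad\text{for }|z|\ge\delta'.$$

The part of $\psi*F(x)$ coming from $G$ therefore differs from the stated integral by at most $C\delta^{J\vartheta-p}\le C\delta^\theta$.

Let $\{x_i\}$ be a maximal $\delta$-separated subset of $S$. The balls $B_{2\delta}(x_i)$ cover $\mathbb R^3\setminus G$, which proves the first assertion. The part of $\psi*F(x)$ coming from this set is bounded by

$$C\delta^{-p\vartheta}\,\delta^{p+\theta}\sum_i(\delta+|x-x_i|)^{-p}\le C\delta^{\theta-p\vartheta},$$

since $p>3$. ∎

To remove the mollifier we will use a consequence of Chebyshev's inequality. If $0<\gamma\le1$ and $\|Z\|_{H^\gamma}\le\delta^{-\gamma/4}$, then

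$$\big|\{x\in\Omega:\ |Z-\omega'*Z|>\delta^{\gamma/2}\}\big|\le C\delta^{\gamma/2}.\tag{2.6}$$

## 3. Deep quench approximation for general operators

In this section we assume only (A1)–(A3). By (2.2), $\langle\xi,e\rangle\le0$. Put

$$\mathcal R_\alpha(t):=\alpha\int_\Omega\big(h(y)-h(y^\alpha)\big)+\langle\xi,e\rangle.$$

The next lemma provides both the upper and the lower error bounds.

**Lemma 3.1.** *Suppose that $\mathcal R_\alpha\le g_\alpha\|e\|+|\Omega|\alpha^3$ a.e. in $(0,T)$, where $\|g_\alpha\|_{L^2(0,T)}\le C\lambda$ and $\lambda\ge\alpha$.*

*(i) Then $\mathcal N_\alpha\le C\lambda$.*

*(ii) Let $\phi\in V_B^\sigma$ be orthogonal to $\ker A$, with $\|\phi\|_{V_B^\sigma}\le C\lambda$. If $|y+\phi|\le1$ and $\langle\xi,\phi\rangle=0$ on $(0,t_0)$, then*

$$\alpha\int_0^{t_0}\!\!\int_\Omega\big(h(y)-h(y+\phi)\big)\le C(\lambda\mathcal N_\alpha+\alpha^3).$$

*Proof.* Take $z=y+\phi$ in the inequality (2.2) for $y^\alpha$, and subtract the equation in (1.2) for $y$, tested by $e-\phi$. By (1.1), we have $(\mu^\alpha-\mu,e-\phi)=-(\partial_te,e-\phi)_*$. Hence

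$$\begin{aligned}&\frac12\frac d{dt}\big(\|e-\phi\|_*^2+\tau\|e-\phi\|^2\big)+\big(B^\sigma e,B^\sigma(e-\phi)\big)+\alpha\int_\Omega\big(h(y)-h(y+\phi)\big)\\&\qquad\le L\|e\|\,\|e-\phi\|+\mathcal R_\alpha.\end{aligned}$$

For $\phi=0$, (2.1) and Gronwall's lemma give (i). For (ii), integrate over $(0,t_0)$, and use $e(0)=0$, assertion (i), and the inequality $\|e-\phi\|^2-\|\phi\|^2\ge-2\|e\|\|\phi\|$ in both norms. ∎

**Theorem 3.2.** *Under (A1)–(A3), $\mathcal N_\alpha\le C\alpha|\ln\alpha|$, where $C$ is independent of $u$ and $y_0$.*

*Proof.* The function $h$ is even, and $0\le h'(q)\le\ln(2/(1-q))$ on $[0,1)$. Using also $\ln q\le q-1$, we find

$$h(y)-h(y^\alpha)\le\int_0^{|e|}\ln\frac2q\,dq=|e|\ln\frac2{|e|}+|e|\le|e|\ln\frac2{\alpha^2}+\alpha^2.\tag{3.1}$$

Thus Lemma 3.1 applies with $\lambda=2\alpha|\ln\alpha|$. ∎

**Remark 3.3.** This order is attained. Let $A=B$ be the Neumann Laplacian in a box, let $r,\sigma,\tau$ be arbitrary, and let $f_2$ be smooth. Choose $y_0\in C_c^\infty(\Omega;[-1,0])$ equal to $-1$ on a ball $D_1$ and to $0$ on a ball $D_2$. For the smooth control $u:=B^{2\sigma}y_0+f_2'(y_0)$, the obstacle system has the solution $y=y_0$, $\mu=\xi=0$.

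Take $\phi_0\in C_c^\infty(D_1\cup D_2)$ with mean zero, nonnegative and nontrivial in $D_1$. Put $\phi=\lambda\phi_0$ with $\lambda=2\alpha|\ln\alpha|$. For small $\alpha$,

$$\int_\Omega\big(h(y)-h(y+\phi)\big)\ge c\lambda|\ln\lambda|.$$

Lemma 3.1(ii) gives $c\lambda^2\le C(\lambda\mathcal N_\alpha+\alpha^3)$. Hence $\mathcal N_\alpha\ge c\,\alpha|\ln\alpha|$.

## 4. Small values of hypersingular potentials

Let $K_0\subset\mathbb R^3$ be a cube of side at most one, and let $3<p_2\le p_1$. Let $\phi_1\ge0$ and $\phi_2$ be integrable against $(1+|z|)^{-p_2}dz$, with

$$\phi_2^-(z)\,|x-z|^{p_1-p_2}\le\tfrac12\phi_1(z)\quad\text{for }x\in2K_0\text{ and a.e. }z.\tag{4.1}$$

Define

$$k(x,z):=\frac{\phi_1(z)}{|x-z|^{p_1}}+\frac{\phi_2(z)}{|x-z|^{p_2}},\qquad\hat k(x,z):=\frac{\phi_1(z)}{|x-z|^{p_1}}+\frac{|\phi_2(z)|}{|x-z|^{p_2}}.$$

We have $\Delta^j|x|^{-p}=\pi_j(p)|x|^{-p-2j}$, where $\pi_j(p)=\Gamma(p-1+2j)/\Gamma(p-1)$ is nondecreasing in $p$. Thus (4.1) implies

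$$\Delta_x^jk(x,z)\ge\tfrac13\pi_j(p_2)\,|x-z|^{-2j}\,\hat k(x,z)\quad\text{for }j\ge0,\ x\in2K_0.\tag{4.2}$$

Let $n\ge1$ and $f\in C^{2n+1}(2K_0)$, and let $\Phi$ be a bound for $|D^{2n}f|$ and $|D^{2n+1}f|$. For the dyadic subcubes $K$ of $K_0$, including $K_0$ itself, put

$$W:=f+\int_{\mathbb R^3}k(\cdot,z)\,dz,\qquad W_K:=f+\int_{\mathbb R^3\setminus3K}k(\cdot,z)\,dz,\qquad\Sigma(K):=\sup_K|W_K|.$$

We assume that, for some $\Lambda\ge1$,

$$\Phi\le\Lambda\sum_{j=0}^{2n}|D^jW_K(x)|\quad\text{for all dyadic }K\text{ and all }x\in K.\tag{4.3}$$

This holds with $\Phi=0$ if $f$ is a polynomial of degree less than $2n$. Constants in this section depend only on $n,p_1,p_2,\Lambda$.

We first show that $W_K$ behaves like a polynomial of bounded degree.

**Lemma 4.1.** *There is $c_0\in(0,1)$ such that every dyadic cube $K$, of side $\rho$, satisfies:*

*(i) $\sup_{2K}|W_K|+\Phi\rho^{2n}\le C\,\Sigma(K)$;*

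*(ii) $|\{x\in K:|W_K(x)|<\eta\Sigma(K)\}|\le C\eta^{1/(2n)}|K|$ for all $\eta>0$;*

*(iii) $\Sigma(K')\ge c_0\Sigma(K)$ for every child $K'$ of $K$.*

*Proof.* Let $x_K$ be the center of $K$, and set

$$\Theta(K):=\rho^{2n}\Big(\Phi+\int_{\mathbb R^3\setminus3K}\frac{\hat k(x_K,z)}{|x_K-z|^{2n}}\,dz\Big),\qquad \mathcal D(x):=\sum_{j=0}^{2n}\rho^j|D^jW_K(x)|.$$

For $x\in2K$ and $z\notin3K$, the distances $|x-z|$ and $|x_K-z|$ are comparable and at least $\rho/2$. Hence

$$\rho^j|D^jW_K|\le C\Theta(K)\quad\text{on }2K,\qquad j=2n,\ 2n+1.$$

On the other hand, (4.2) with $j=n$ and (4.3) give $\mathcal D\ge c\,\Theta(K)$ on $K$. By interpolation, $\sup_K\mathcal D\le\eta\Theta(K)+C_\eta\Sigma(K)$ for every $\eta>0$. A small choice of $\eta$ yields

$$\Theta(K)+\sup_K\mathcal D\le C\,\Sigma(K).\tag{4.4}$$

Taylor's formula at any $x\in K$ shows that

$$\sup_{2K}|W_K|\le C\big(\mathcal D(x)+\Theta(K)\big)\le C\,\mathcal D(x).$$

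This proves (i).

For (ii), suppose that $\Sigma(K)>0$ and rescale $W_K/\Sigma(K)$ to the unit cube. The resulting function is bounded in $C^{2n+1}$. At each point, some directional derivative of order $j\in\{0,\dots,2n\}$ has modulus at least $c$. The same derivative has modulus at least $c/2$ on a ball of fixed radius. If $j=0$, this ball misses the sublevel set for small $\eta$. If $j\ge1$, we apply on parallel lines the one-dimensional estimate

$$|\{|\psi|\le\eta\}|\le C\eta^{1/j}\qquad\text{whenever }|\psi^{(j)}|\ge1\text{ on an interval},$$

for which see [16]. A finite covering proves (ii).

Finally, (ii) implies $\sup_{K'}|W_K|\ge c\,\Sigma(K)$. On $K'$ we have, by (4.4),

$$0\le W_{K'}-W_K=\int_{3K\setminus3K'}k(\cdot,z)\,dz\le C\,\Theta(K')\le C\,\Sigma(K').$$

These two facts prove (iii). ∎

**Theorem 4.2.** *Assume (4.1) and (4.3). Let $0<\lambda\le1/2$, and let $S\subset K_0$ be measurable. Suppose that:*

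*(a) $|W|\le\lambda$ on $S$, and $\Sigma(K_0)\ge\lambda^{1-1/\Lambda}$;*

*(b) $\phi_1$ and $\phi_2$ vanish within distance $\lambda^\Lambda$ of $S$, and $|\nabla W|\le\lambda^{-\Lambda}$ at the points of $K_0$ within distance $\lambda^\Lambda/2$ of $S$.*

*Then $|S|\le C\lambda^c|K_0|$.*

*Proof.* By (a) and (b), a dyadic cube of side at most $\lambda^{\Lambda+1}/6$ that meets $S$ has $W_K=W$ and $\Sigma(K)\le2\lambda$. All cubes of generation at least $i_0$ are this small, for some $i_0\le C|\ln\lambda|$. Fix $\eta>0$, independent of $\lambda$, such that $\eta i_0\le|\ln\lambda|/(2\Lambda)$.

Let $\mathcal C_j(K)$ be the family of descendants of $K$, $j$ generations below it, that meet $S$. We will find $J,J'\in\mathbb N$ and $\gamma>0$ with the following property. If $\Sigma(K)>2\lambda$, then for $j=J$ or $j=J'$,

$$\sum_{K'\in\mathcal C_j(K)}|K'|\,\Sigma(K')^{-\gamma}\le\exp(\gamma\eta j)\,|K|\,\Sigma(K)^{-\gamma}.\tag{4.5}$$

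The choice depends on the normalized mass

$$M(K):=\int_K\big(\rho^{-p_1}\phi_1+\rho^{-p_2}|\phi_2|\big),$$

where $\rho$ is the side of $K$.

**Case 1:** $2^{Jp_1}M(K)\le c_0^J\Sigma(K)$.

Fix $\gamma_0\in(0,1/(4n)]$ with $c_0^{-\gamma_0}\le3/2$. Consider the maximal dyadic cubes $K_1$ with $3K_1\subset K$. Those lying $i$ generations below $K$ have total measure at most $C2^{-i}|K|$, and they satisfy $\Sigma(K_1)\ge c_0^i\Sigma(K)$.

If $K'\in\mathcal C_J(K)$ is contained in such a $K_1$, then on $K'$,

$$|W_{K'}-W_{K_1}|\le2^{Jp_1}M(K)\le c_0^J\Sigma(K)\le\Sigma(K').$$

Hence $|W_{K_1}|\le2\Sigma(K')$ on $K'$, and Lemma 4.1(ii) gives

$$\sum_{K'\subset K_1}|K'|\Sigma(K')^{-\gamma_0}\le2\int_{K_1}|W_{K_1}|^{-\gamma_0}\le C|K_1|\,\Sigma(K_1)^{-\gamma_0}.$$

The other cubes in $\mathcal C_J(K)$ touch $\partial K$. They have total measure at most $C2^{-J}|K|$ and satisfy $\Sigma(K')\ge c_0^J\Sigma(K)$. Since $\sum_i(3/4)^i<\infty$, we obtain

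$$\sum_{K'\in\mathcal C_J(K)}|K'|\Sigma(K')^{-\gamma_0}\le C_1|K|\,\Sigma(K)^{-\gamma_0},$$

with $C_1$ *independent of $J$*. We now fix $J$ so that $C_1\le\exp(\gamma_0\eta J)$. By Hölder's inequality, (4.5) holds with $j=J$ for every $\gamma\le\gamma_0$.

**Case 2:** $2^{Jp_1}M(K)>c_0^J\Sigma(K)$.

Among the $8^{J'}$ descendants of $K$ at depth $J'$, there is one, $K'$, with

$$M(K')\ge2^{J'(p_2-3)}M(K).$$

Since $k\ge\hat k/3\ge0$, every $x\in K'$ satisfies

$$W(x)\ge W_K(x)+\int_{K'}k(x,z)\,dz\ge-\Sigma(K)+c\,M(K').$$

Because $p_2>3$, we can fix $J'$, depending on $J$, so that the right-hand side is at least $\Sigma(K)>\lambda$. Thus $K'$ does not meet $S$. By Lemma 4.1(iii), the left-hand side of (4.5) with $j=J'$ is at most

$$(1-8^{-J'})\,c_0^{-\gamma J'}\,|K|\,\Sigma(K)^{-\gamma}.$$

We fix $\gamma\le\gamma_0$ so small that $(1-8^{-J'})c_0^{-\gamma J'}\le1$. This proves (4.5).

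Starting from $K_0$, replace each cube with $\Sigma(K)>2\lambda$ by the family in (4.5), and repeat. The procedure ends by generation $i_0+J+J'$. The final cubes cover $S$ and satisfy $\Sigma\le2\lambda$. Iterating (4.5), we find

$$|S|\,(2\lambda)^{-\gamma}\le\exp\big(\gamma\eta(i_0+J+J')\big)\,|K_0|\,\Sigma(K_0)^{-\gamma}.$$

By (a) and the choice of $\eta$, this gives $|S|\le C\lambda^{\gamma/(2\Lambda)}|K_0|$. ∎

## 5. Strict complementarity

Throughout this section, (A1)–(A6) hold and $(y,\mu,\xi)$ is the solution of the obstacle system satisfying (2.3). All constants depend on $u$ only through $N$ and $\kappa$. We put $a:=2r$, $s:=2\sigma$, and

$$w:=\partial_ty,\quad v:=1+y,\quad\zeta:=-\xi,\quad g:=f_2'(-1)-f_2'(y),\quad\nu:=\mu+u-f_2'(-1).$$

Then $v\ge0$ and $|g|\le Lv$, and the system gives

$$\zeta+g=(-\Delta)^sv-\nu,\tag{5.1}$$

$$w-(-\Delta)^au=(-\Delta)^a(\zeta+g)-(-\Delta)^{a+s}v.\tag{5.2}$$

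We begin with the regularity needed to apply Section 2.

**Lemma 5.1.** *There is $\gamma\in(0,1)$ such that the following hold.*

*(i) The function $y$ is continuous on $\overline Q$, and $\xi\in\partial I_{[-1,1]}(y)$ a.e. Moreover, $\|y(t)\|_{C^{0,\gamma}}+\|\xi(t)\|\le C$ for a.e. $t$.*

*(ii) For a.e. $t$, $\ \|\nu(t)\|_{H^{2a+s}}+\|v(t)\|_{H^{2s+\gamma}}\le C(1+\|w(t)\|_{H^s})$.*

*(iii) $|\{(x,t)\in Q:1-|y|\le\varepsilon,\ |w|>\varepsilon^c\}|\le C\varepsilon^c$ for $0<\varepsilon<1$.*

*Proof.* (i) For a.e. $t$, $y(t)$ is the unique solution of

$$y+(-\Delta)^sy+\partial I_{[-1,1]}(y)\ni Z:=\mu+u+y-f_2'(y).$$

Replace $\partial I_{[-1,1]}$ by its Yosida approximation, and test by truncated odd powers of this term. Since $s\le1$, we have $((-\Delta)^sz,\psi(z))\ge0$ for nondecreasing Lipschitz functions $\psi$. In the limit we obtain the pointwise inclusion and $\|\xi\|_{L^q}\le\|Z\|_{L^q}$ for $2\le q<\infty$.

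By (2.3) and $a+2s>3/2$, $Z(t)$ is bounded in $L^q$ for some $q\ge2$ with $2s>3/q$. The Hölder bound follows by Sobolev embedding. Together with $y\in C^0([0,T];H)$, it implies continuity.

(ii) The bound for $\nu$ follows from (1.1). Let $\delta_zF:=F(\cdot+z)-F$. By monotonicity,

$$\|(-\Delta)^{s/2}\delta_zy\|^2\le(\delta_z\nu,\delta_zy)+L\|\delta_zy\|^2.$$

Since $a+s>1$, we have $\|\delta_z\nu\|_{H^{-s}}+\|\delta_zy\|_{H^{-1}}\le C|z|$. Interpolation gives $\|\delta_zy\|_{H^s}\le C|z|$, so $\|y\|_{H^{1+s}}\le C$. This suffices if $s<1$.

For $s=1$ we use the $L^1$ argument of Brezis and Kinderlehrer [17]. Test the equation

$$-\Delta\delta_zy+\delta_z\xi=\delta_z(\nu+g)$$

by approximations of $\operatorname{sign}\delta_zy$, and note that $\Delta\delta_zy=0$ a.e. on $\{\delta_zy=0\}$. This yields $\|\delta_z\xi\|_{L^1}\le C|z|(1+\|\nu\|_{H^1})$. Interpolating with the $L^6$ bound from the proof of (i), we obtain

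$$\|\delta_z\xi\|\le C|z|^{2/5}(1+\|\nu\|_{H^1}).$$

Hence $\|\Delta y\|_{H^{1/3}}\le C(1+\|\nu\|_{H^1})$.

(iii) Put $U:=(-\Delta)^au$ and $\mathcal E:=\frac12\|B^\sigma y\|^2+\int_\Omega f_2(y)$. Since $\xi w=0$ a.e., we have $\mathcal E'=(U-w,w)_*$. Let $d:=y(t+\ell)-y(t)$. From $(\xi(t),d)\le0$, (2.1) and (2.3),

$$\mathcal E(t+\ell)-\mathcal E(t)\ge(U(t)-w(t),d)_*-C\ell^2.$$

As $U$ is $\frac12$-Hölder continuous in time, it follows that $\int_t^{t+\ell}\|w\|_*^2\le(w(t),d)_*+C\ell^{3/2}$. Expanding the square, we deduce

$$\int_t^{t+\ell}\|w(t')-w(t)\|_*^2\,dt'\le\ell\|w(t)\|_*^2-\int_t^{t+\ell}\|w\|_*^2+C\ell^{3/2}.$$

After integration over $t\in(0,T-\ell)$, the first two terms on the right cancel up to $C\ell^2$. Interpolation with the $L^2(0,T;H^s)$ bound for $w$ now gives

$$\frac1\ell\iint_{|t-t'|<\ell}\|w(t')-w(t)\|^2\,dt'\,dt\le C\ell^c.$$

Finally, the constraint $|y(t\pm\ell)|\le1$ implies, a.e. in $\Omega\times(\ell,T-\ell)$,

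$$|w(t)|\le\frac{1-|y(t)|}\ell+\frac1\ell\int_{t-\ell}^{t+\ell}|w(t')-w(t)|\,dt'.$$

Take $\ell=\varepsilon^{1/2}$ and apply Chebyshev's inequality. ∎

We now introduce the potential associated with (5.2). By (A5) and (2.4),

$$c_{a+s}\ne0\qquad\text{and}\qquad c_a\,c_{a+s}\le0.$$

Let $\varsigma:=-\operatorname{sign}c_{a+s}$, $p_1:=3+2a+2s$ and $p_2:=3+2a$. At a fixed time, and for measurable $E\subset\mathbb R^3$, define

$$\Xi_E(x):=\varsigma(-\Delta)^au(x)+\int_E\Big(\frac{|c_{a+s}|\,v(z)}{|x-z|^{p_1}}+\frac{|c_a|\,(\zeta+g)(z)}{|x-z|^{p_2}}\Big)dz.$$

Fix $R\in(0,1)$ such that $y(t)$ oscillates by at most $1/2$ on balls of radius $2R$, and

$$|c_a|\,L\,(2R)^{2s}\le\tfrac12|c_{a+s}|.\tag{5.3}$$

If $y(x,t)\le0$, then $\zeta\ge0$ in $B_{2R}(x)$. By (5.3), the two densities restricted to this ball satisfy the inequality in (4.1) at all distances up to $2R$.

The next lemma bounds the order to which $\Xi_E$ can vanish.

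**Lemma 5.2.** *There is $n\in\mathbb N$ with the following property, for a.e. $t$. If $y(x,t)\le0$, $\operatorname{dist}(x,E)>0$ and $\int_{\mathbb R^3\setminus E}(v+|\zeta|)\le1/n$, then*

$$\max_{0\le j\le n}|\Delta^j\Xi_E(x)|\ge1/n.$$

*Proof.* Otherwise, for each $n$ there are a control, a time at which Lemma 5.1(i) holds, a point $x_n$ and a set $E_n$ that violate the assertion. Translate $x_n$ to the origin. Along a subsequence, $v_n\to v$ and $g_n\to g$ uniformly, $\zeta_n\to\zeta$ weakly in $L^2_{\rm loc}$, and $u_n$ converges to a trigonometric polynomial $u$. The limits are periodic. The function $v\ge0$ has positive mean, $|g|\le Lv$, and $\zeta\ge0$ in $\{v<2\}$.

**Step 1: the limit vanishes near the origin.** Split the potential at $|z|=R$. Using (4.2) and $\pi_j(p_1)\le C^j\pi_j(p_2)$, we obtain

$$\int_{E_n\cap B_R(0)}\hat k_n(0,z)\,|z|^{-2j}\,dz\le C_2^{j+1}\quad\text{for }0\le j\le n,$$

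where $\hat k_n$ is formed with the densities of the $n$-th potential. Choose $\rho\le R$ with $C_2\rho^2<1$. For each fixed $j$, the same integral over $E_n\cap B_\rho(0)$ is at most $\rho^{2(n-j)}C_2^{n+1}$, which tends to zero.

The mass outside $E_n$ also tends to zero. Hence $v$ and $c_a(\zeta+g)$ vanish in $B_\rho(0)$, and the limit potential satisfies

$$\Delta^j\Xi_{\mathbb R^3}(0)=0\quad\text{for all }j\ge0.\tag{5.4}$$

**Step 2: a moment problem.** For $q>0$, let $Y_F(q):=\int F(z)|z|^{-1}\exp(-q|z|)\,dz$, and set

$$\Psi(q):=\frac{q^{2a+1}}{2\pi^2}\Big(|\sin\pi(a+s)|\,q^{2s}\,Y_v(q)+|\sin\pi a|\,Y_{\zeta+g}(q)\Big).$$

Then $\Psi=O(q^{2a-1})$ at zero, and $\Psi$ decays exponentially by Step 1. We have

$$\pi_j(p)|z|^{-p-2j}=\frac1{\Gamma(p-1)}\int_0^\infty q^{p-2+2j}\,\frac{\exp(-q|z|)}{|z|}\,dq.$$

Therefore (5.4) becomes

$$\int_0^\infty q^{2j}\Psi(q)\,dq=\sum_\omega b_\omega(-\omega^2)^j\quad\text{for all }j\ge0,$$

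where the finite sum, over distinct $\omega>0$, comes from $u$. Summing the cosine series gives

$$\int_0^\infty\cos(\lambda q)\,\Psi(q)\,dq=\sum_\omega b_\omega\cosh(\lambda\omega)$$

for small $\lambda$, and then for all real $\lambda$ by analyticity. The left-hand side is bounded, so all $b_\omega$ vanish. Consequently $\Psi\equiv0$.

**Step 3: the contradiction.** Suppose first that $s<1$. For periodic $F\in L^2_{\rm loc}$, we have $Y_F(q)=4\pi(q^2-\Delta)^{-1}F(0)$. The Fourier expansion shows that $q^2Y_F(q)$ is analytic in $q^2$ near zero, and that its value at zero is $4\pi$ times the mean of $F$. Since $v$ has positive mean, $\Psi\equiv0$ would make $q^{2s}$ analytic in $q^2$ near zero. This is impossible.

Suppose now that $s=1$. Then $q^2Y_v+Y_{\zeta+g}=0$. If a bar denotes the spherical mean about the origin, $Y_F/(4\pi)$ is the Laplace transform of $\varrho\bar F(\varrho)$. Hence

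$$(\varrho\bar v)''=-\varrho(\bar\zeta+\bar g).$$

Let $\varrho_1\in[\rho,\infty)$ be the radius of the largest ball about the origin on which $v=0$. In a slightly larger ball, $\zeta\ge0$, so $(\varrho\bar v)''\le L\varrho\bar v$. Gronwall's lemma and $v\ge0$ imply that $v=0$ in that ball, contrary to the definition of $\varrho_1$. ∎

We can now prove our first main result.

**Theorem 5.3.** *Assume (A1)–(A6). There are $C,\gamma>0$, depending on $u$ only through $N$ and $\kappa$, such that*

$$\big|\{(x,t)\in Q:\ 1-|y|+|\xi|\le\varepsilon\}\big|\le C\varepsilon^\gamma\quad\text{for all }\varepsilon>0.$$

*In particular, $\xi\ne0$ almost everywhere on $\{|y|=1\}$.*

*Proof.* We may assume that $\varepsilon$ is small. Replacing $y$ by $-y$, with the corresponding change of data, shows that it suffices to treat the part where $y<0$.

Let $\theta_*>0$. By (2.3) and Lemma 5.1(iii), for all $t$ outside a set of measure at most $C\varepsilon^c+C\varepsilon^{2\theta_*}$ we have

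$$\|w(t)\|_{H^s}\le\varepsilon^{-\theta_*},\qquad|\{x\in\Omega:v\le\varepsilon,\ |w|>\varepsilon^c\}|\le\varepsilon^c.$$

Fix such a time. It remains to show that

$$S_0:=\{x\in\Omega:\ y<0,\ v+\zeta\le\varepsilon,\ |w|\le\varepsilon^c\}$$

has measure at most $C\varepsilon^c$. To *discard* will mean to remove a subset of measure at most $C\varepsilon^c$.

The scales $\delta_1$ and $\delta$ below are fixed powers of $\varepsilon$, independent of $\theta_*$. We choose $\theta_*$ last, so small that Lemma 5.1(ii) provides all the bounds by negative powers of these scales that we use.

**Step 1: use of (5.1).** Let $\delta_1:=\varepsilon^{1/3}$. Apply Lemma 2.2 at this scale to $v\in H^{2s+\gamma}$, with $b=2s$. Then apply Lemma 2.3 with $b=s$, and (2.6) to $(-\Delta)^sv$. Recall that $c_s\le0$ and that $|\zeta+g|\le C\varepsilon$ on $S_0$. After discarding, we obtain $S_1\subset S_0$ and a set $G_1$, at distance at least $\delta_1$ from $S_1$, such that

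$$\Big|\nu(x)+|c_s|\int_{G_1}\frac{v(z)\,dz}{|x-z|^{3+2s}}\Big|+\int_{\mathbb R^3\setminus G_1}v+\varepsilon\le C\varepsilon^c\quad\text{for }x\in S_1.\tag{5.5}$$

Let $\delta$ be a positive power of $\varepsilon$, with exponent so small that the right-hand side is at most $\delta^{2a+7}$.

**Step 2: flatness of $v$ and $\zeta$.** We claim that further discarding leaves a set $S_2$ such that, for some $\theta>0$,

$$\delta^{-2s}\langle v\rangle_{B_{2\delta}(x)}+\langle\zeta\rangle_{B_{2\delta}(x)}\le C\delta^{2a+\theta}\quad\text{for }x\in S_2.\tag{5.6}$$

Recall that $\zeta\ge0$ within distance $2R$ of $S_0$.

*The case $s=1$.* Here $c_s=0$, so $|\nu|\le\delta^{2a+1}$ on $S_1$. By Lemma 2.2 with $b=2a$ and $\beta=2a+1$, we may assume after discarding that

$$\langle\nu^2\rangle^{1/2}_{B_{12\delta}(x)}\le C\delta^{2a+\theta}.$$

In this ball, (5.1) gives $\zeta=-\nu\,1_{\{v=0\}}$ and $-\Delta v=g+\nu\,1_{\{v>0\}}$. Since $|g|\le Lv$, the inhomogeneous Harnack inequality [14, Thms. 8.17 and 8.18] yields

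$$\sup_{B_{2\delta}(x)}v\le C\Big(v(x)+\delta^2\langle\nu^2\rangle^{1/2}_{B_{12\delta}(x)}\Big).$$

This proves (5.6).

*The case $s<1$.* Use a grid of cubes $K_0$ of side $10\delta$, and let $P$ be the polynomial associated with $\nu$ on $2K_0$ in (2.5), with $\beta=2a+s$. Put $\lambda:=\delta^{2a+2s/3}$. We have $\|\nu\|_{H^{2a+s}}\le\delta^{-s/12}$. After discarding a set of measure at most $C\delta^{s/2}$, we may therefore assume that

$$\langle|\nu-P|\rangle_{2K_0}\le\lambda,\qquad|\nu-P|\le\lambda/2\ \text{ on }S_1\cap K_0.$$

Apply Section 4 with

$$f=P,\quad\phi_1=|c_s|\,v\,1_{G_1},\quad\phi_2=0,\quad\Phi=0,$$

with both exponents equal to $3+2s$, and with any integer $n$ such that $2n>2a+s$. By (5.5), $|W|\le\lambda$ on $S_1\cap K_0$. Within distance $\delta_1/2$ of this set,

$$|\nabla W|\le C(\delta^{-5/2}+\delta_1^{-6}).$$

So hypothesis (b) of Theorem 4.2 holds for a large fixed $\Lambda$. That theorem allows us to discard the points of $S_1$ in all cubes with $\Sigma(K_0)\ge\delta^{2a+s/3}$.

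Let $x$ be a remaining point, and let $K_0$ be its cube. Then

$$c\,\delta^{-3-2s}\int_{3K_0\cap G_1}v\le W(x)-W_{K_0}(x)\le2\delta^{2a+s/3}.$$

Together with (5.5), this gives

$$\int_{E_0}v\le C\delta^{3+2s+2a+s/3},\qquad E_0:=3K_0\cup(\mathbb R^3\setminus G_1).$$

Choose a cutoff $\chi\in C_c^\infty(2K_0;[0,1])$ that equals one on $\frac32K_0$ and satisfies $|(-\Delta)^s\chi|\le C\delta^{-2s}$. Testing (5.1) by $\chi$ and using (2.4), we find

$$\int\chi(\zeta+g)=\int_{E_0}v\,(-\Delta)^s\chi-\int\chi W_{K_0}-\int\chi(\nu-P).$$

By Lemma 4.1(i), the right-hand side is at most $C\delta^{3+2a+s/3}$. Since $|g|\le Lv$ and $B_{2\delta}(x)\subset\frac32K_0$, (5.6) follows with $\theta=s/3$.

**Step 3: use of (5.2).** Put $G:=\{z:\operatorname{dist}(z,S_2)\ge\delta\}$. By (5.6), Lemma 2.3 applies, with one common mollifier, to $v$ with $b=a+s$ and to $\zeta+g$ with $b=a$. Apply (2.6) to $w-(-\Delta)^au\in H^s$. After discarding, we obtain a set $S_3$ on which $|\varsigma w-\Xi_G|\le C\varepsilon^c$. Hence, for a fixed $c'>0$,

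$$|\Xi_G|\le\varepsilon^{c'}\ \text{ on }S_3,\qquad\int_{\mathbb R^3\setminus G}(v+|\zeta|)\le C\delta^{2a}.\tag{5.7}$$

Let $n$ be as in Lemma 5.2. Cover $\Omega$ by a grid of cubes $K_0$ whose side $\rho_0\le R/10$ is so small that

$$\int_{3K_0}(v+|\zeta|)\le\frac1{2n}.$$

By Lemma 5.1(i), $\rho_0$ can be chosen independently of $\varepsilon$ and $t$. Suppose that $K_0$, with center $x_0$, meets $S_3$. Then $y\le0$ on $K_0$. Put

$$\phi_1:=|c_{a+s}|\,v\,1_{G\cap B_R(x_0)},\qquad\phi_2:=|c_a|\,(\zeta+g)\,1_{G\cap B_R(x_0)},\qquad f:=\Xi_{G\setminus B_R(x_0)}.$$

Then $W=\Xi_G$ and $W_K=\Xi_{G\setminus3K}$. Condition (4.1) follows from (5.3). The derivatives of $f$ on $2K_0$ up to order $2n+1$ are bounded by a constant $\Phi\ge1$. For small $\varepsilon$, (5.7) and Lemma 5.2 give (4.3). Lemma 4.1(i) then yields $\Sigma(K_0)\ge c>0$.

Finally, $S_3$ is at distance at least $\delta$ from $G$, and $|\nabla W|\le C\delta^{-p_1-1}$ within distance $\delta/2$ of $S_3$. Thus Theorem 4.2 applies with $\lambda=\varepsilon^{c'}$ and a large fixed $\Lambda$. Summing over the cubes gives $|S_3|\le C\varepsilon^c$, and the proof is complete. ∎

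**Remark 5.4.** By Remark 3.3, the theorem is false if the controls in (A6) are replaced by arbitrary $C^\infty$ controls. For $r=\sigma=1/2$, both $c_a$ and $c_{a+s}$ vanish, and the argument gives no information when $u=0$.

## 6. The exact order of convergence and the control problem

**Theorem 6.1.** *Assume (A1)–(A6). Then*

$$\|y^\alpha-y\|_{L^\infty(0,T;(V_A^r)^*)}+\|y^\alpha-y\|_{L^2(0,T;V_B^\sigma)}\le C\alpha,$$

*where $C$ depends on $u$ only through $N$ and $\kappa$. If $y_0$ is not constant, the left-hand side is at least $c\,\alpha$ for all sufficiently small $\alpha$.*

*Proof.* Put $m:=1-|y|+|\xi|$. By Theorem 5.3, $\ln^+(4/m)$ is bounded in $L^2(Q)$. By Lemma 5.1(i), $\xi e=-|\xi||e|$ a.e.

On $\{|y|<1\}$, convexity gives

$$h(y)-h(y^\alpha)\le|h'(y)|\,|e|\le|e|\ln(2/m).$$

On $\{|y|=1\}$ we have $m=|\xi|$. There we use (3.1) together with

$$\alpha\ln\frac2{\alpha^2}-m\le2\alpha\ln\frac4m+2\alpha\ln\frac m{2\alpha}-m\le2\alpha\ln\frac4m.$$

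Consequently,

$$\mathcal R_\alpha\le2\alpha\,\|\ln^+(4/m)\|\,\|e\|+|\Omega|\alpha^3.$$

Lemma 3.1(i) with $\lambda=\alpha$ gives the upper bound.

If $y_0$ is not constant, then $h'(y_0)$ is not constant on the open set $\{|y_0|<1\}$. So there is a smooth $\phi_0$ with mean zero, compactly supported in that set, such that $\int_\Omega h'(y_0)\phi_0<0$. By continuity, there is $t_0>0$ such that, on $[0,t_0]$,

$$|y|\le1-c\ \text{ on }\operatorname{supp}\phi_0,\qquad\int_\Omega h'(y)\phi_0\le-c.$$

Apply Lemma 3.1(ii) with $\phi=\alpha\phi_0$. For small $\alpha$ it gives $c\,\alpha^2\le C(\alpha\mathcal N_\alpha+\alpha^3)$, which proves the lower bound. ∎

We conclude with the control problem of [8], without the terminal term. Let $\mathcal U_{\rm ad}\subset H^1(0,T;H)$ be nonempty, let $y_Q\in L^2(Q)$, and let $\beta_2,\beta_3\ge0$. Writing $y^0:=y$, define for $\alpha\ge0$

$$\mathcal J_\alpha(u):=\frac{\beta_2}2\|y^\alpha-y_Q\|_{L^2(Q)}^2+\frac{\beta_3}2\|u\|_{L^2(Q)}^2.$$

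**Corollary 6.2.** *Assume (A1)–(A3), and put $\lambda_\alpha:=\alpha|\ln\alpha|$. If (A4)–(A6) hold for all $u\in\mathcal U_{\rm ad}$, with the same $N$ and $\kappa$, put $\lambda_\alpha:=\alpha$ instead. Then*

$$\Big|\inf_{\mathcal U_{\rm ad}}\mathcal J_\alpha-\inf_{\mathcal U_{\rm ad}}\mathcal J_0\Big|\le C\lambda_\alpha.$$

*Every minimizer $\bar u^\alpha$ of $\mathcal J_\alpha$ on $\mathcal U_{\rm ad}$ satisfies $\mathcal J_0(\bar u^\alpha)\le\inf_{\mathcal U_{\rm ad}}\mathcal J_0+C\lambda_\alpha$.*

*Proof.* Since $|y|\le1$ and $|y^\alpha|\le1$, we have $|\mathcal J_\alpha(u)-\mathcal J_0(u)|\le C\mathcal N_\alpha$. The upper bounds in Theorems 3.2 and 6.1 are uniform on $\mathcal U_{\rm ad}$, and both assertions follow. ∎
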